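\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Int}{\mathit{Int}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[MFG with a nonexpansive best reply]{Long-time behavior of deterministic Mean Field Games with a nonexpansive best reply}
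\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first order Mean Field Games (MFG) in $\R^n$ with quadratic Hamiltonian and a cost that need not be monotone or potential. Bardi and Kouhkouh proved that the normalized value function converges to a solution of the ergodic system when the cost has a single minimum point, independent of the population. We allow a set of minima that moves with the population, provided the best reply of the static game has a $1$-Lipschitz selection for the quadratic Wasserstein distance. We show that every finite horizon solution is then close to the set of ergodic solutions, except for an amount of time that is bounded independently of the horizon. The constant $1$ is optimal. For a fixed but arbitrary set of minima we obtain the convergence along subsequences that Bardi and Kouhkouh left open. For analytic model costs it is locally uniform in the rescaled time, with a rate. For a $C^\infty$ model cost we show that it is locally uniform along no sequence of horizons.
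\end{abstract}

\maketitle

\section{Introduction}
This paper is about the limit as $T\to\infty$ of the deterministic Mean Field Game (MFG) system
\begin{equation}\label{ev}
\left\{
\begin{aligned}
&-\partial_t u^T+\tfrac12|Du^T|^2=F(x,m^T(t)) &&\text{in }\R^n\times(0,T),\\
&\partial_t m^T-\operatorname{div}(m^TDu^T)=0 &&\text{in }\R^n\times(0,T),\\
&u^T(\cdot,T)=0,\quad m^T(0)=m_o,
\end{aligned}\right.
\end{equation}
and its relation with the ergodic system
\begin{equation}\label{erg}
c+\tfrac12|\nabla v|^2=F(x,m),\qquad -\operatorname{div}(m\nabla v)=0\quad\text{in }\R^n,\qquad m\in\cP_1(\R^n).
\end{equation}
The cost $F$ is bounded in $C^2$ with respect to $x$, is Lipschitz in $m$, and exceeds its minimum by a fixed amount outside a ball. We write
\[
c_m:=\min_xF(x,m),\qquad \M(m):=\argmin_xF(x,m),\qquad \Int:=\bigcap_m\M(m).
\]

Under a strong form of Lasry--Lions monotonicity, the limit was studied by Cardaliaguet on the torus \cite{C13}, and by Cannarsa, Cheng, Mendico and Wang in $\R^n$ \cite{CCMW}, who also assume $\Int\ne\emptyset$. The work closest to ours is that of Bardi and Kouhkouh \cite{BK}, who replace monotonicity by the condition
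\begin{equation}\label{common}
\M(m)=\A\quad\text{for all }m,
\end{equation}
together with a uniform lower bound for $F-c_m$ away from $\A$. They show that the limit points of $m^T(sT)$ are supported in $\A$. When also $c_m\equiv c_*$, they ask whether
\begin{equation}\label{question}
u^T(x,sT)-c_*T(1-s)\longrightarrow v(x,s),
\end{equation}
where $v(\cdot,s)$ solves the first equation in \eqref{erg}. They prove this, locally uniformly in $\R^n\times(0,1)$, if $\A$ is a single point. For general $\A$ they suggest that \eqref{question} holds along subsequences, and they obtain a subsolution and a supersolution of two possibly different equations. We know of no later work that settles the question.

We answer it, and we also remove the assumptions \eqref{common}, $c_m\equiv c_*$ and $\Int\neq\emptyset$. In their place we ask that one can choose a measure $\Xi(m)$ supported in $\M(m)$ so that
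\begin{equation}\label{nonexp}
d_2(\Xi(m),\Xi(m'))\le d_2(m,m'),
\end{equation}
where $d_2$ is the quadratic Wasserstein distance. Thus the best places may move with the crowd, but not faster than the crowd. The setting of \cite{BK,CCMW} corresponds to a constant $\Xi$. A model cost is
\[
F(x,m)=f(x-b(m))\,G(x,m),\qquad \min f=0,\quad G\ge1,
\]
with $b$ bounded and $1$-Lipschitz, for instance the projection of the barycenter of $m$ on a compact convex set. The model of \cite{BK} has $b=0$.

The paper is organized as follows. Section \ref{sec:static} discusses \eqref{nonexp}, and Section \ref{sec:erg} describes the class $\cE$ of solutions of \eqref{erg} that contains all our limits.

Section \ref{sec:long} contains the main result, Theorem \ref{main}. Under \eqref{nonexp}, the pair formed by the normalized value function and $m^T(t)$ is $\eps$-close to $\cE$ outside a bounded number of unit time intervals, uniformly in $T$ and in the solution. Under a further condition, which holds for the model above and under \eqref{common}, the exceptional times lie near $0$ and $T$. As a consequence, for every $\A$ and every $s\in(0,1)$, \eqref{question} holds along each sequence for which $m^T(sT)$ converges (Corollary \ref{cor:BK}). If $b=0$ and $f$ satisfies a {\L}ojasiewicz inequality, one subsequence serves for all $s$, the limit does not depend on $s$, and there is an explicit turnpike estimate (Theorem \ref{thm:loj}).

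Section \ref{sec:ex} shows that these results are sharp in two respects. The main theorem fails if the right hand side of \eqref{nonexp} is multiplied by any $\lambda>1$. Moreover, there is a $C^\infty$ cost satisfying all the assumptions of \cite{BK}, with $\A$ a disc, for which the limit \eqref{question} along any given sequence of horizons exists for almost no $s$.

The estimates in \cite{BK,CCMW} come from comparing with an agent who goes to $\Int$ and rests there. Here a competitor must chase $\M(m^T(t))$, and under \eqref{nonexp} this may cost all the kinetic energy of the population, so that the comparison gives no bound on that energy. Our main idea is to let the competitor follow a smoothed version of the moving target. The saving controls the acceleration of the smoothed path, and then its velocity by interpolation.

We end with other results that do not use Lasry--Lions monotonicity. Exponential turnpike estimates are due to Cirant and M\'esz\'aros \cite{CM} under strong displacement monotonicity, with or without noise. For games with noise, see \cite{CP} for mildly non-monotone costs, \cite{CCDE} for small interactions, and \cite{CD} for a local result near a stable equilibrium. H\"ofer \cite{Ho} proves that limit points are stationary for discounted potential games with noise on the torus. Periodic solutions were found in \cite{CC,Ci}, and rates of approach to a set of minima for a single agent in \cite{HKK}. None of these works covers our setting, in which there is no noise and the structural assumption involves only the sets $\M(m)$.

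\section{Static MFG and best replies}\label{sec:static}
Let $B_R$ be the closed ball of radius $R$ centered at $0$, and let $d_1\le d_2$ be the Wasserstein distances. Throughout the paper $F:\R^n\times\cP_1(\R^n)\to\R$ satisfies, for some $C,R_o,\delta_o>0$ and all $x,m,m'$,
\begin{gather}
\|F(\cdot,m)\|_{C^2}\le C,\label{F1}\\
|F(x,m)-F(x,m')|\le C\,d_1(m,m'),\label{F2}\\
F(x,m)\ge\min_{B_{R_o}}F(\cdot,m)+\delta_o\quad\text{if }|x|>R_o.\label{F3}
\end{gather}
These conditions are also assumed in \cite{BK,CCMW}. Set $\bar F(x,m):=F(x,m)-c_m$, and fix $M,\kappa>0$ with $\bar F\le M$, $|DF|\le M$ and $D^2F\le\kappa^2I$. Then
\begin{equation}\label{quad}
0\le\bar F(x,m)\le\tfrac{\kappa^2}2|x-a|^2\qquad\text{for all }a\in\M(m).
\end{equation}

A \emph{static equilibrium} is a measure $m$ with $\supp m\subseteq\M(m)$. Equivalently, it is a zero of the $d_1$-Lipschitz function
\[
\Phi(m):=\int\bar F(x,m)\dd m(x).
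\]
The static equilibria form a compact subset of $\cP(B_{R_o})$, which is nonempty by \cite[Section 2]{BK}.

\begin{definition}
A \emph{$\lambda$-selection} is a map $\Xi$ from the compactly supported probability measures to $\cP(B_{R_o})$ such that, for all $m,m'$,
\[
\supp\Xi(m)\subseteq\M(m),\qquad d_2(\Xi(m),\Xi(m'))\le\lambda\,d_2(m,m').
\]
\end{definition}

We will use the following two conditions.
\begin{itemize}
\item[(N)] There is a $1$-selection.
\item[(S)] Every static equilibrium is a fixed point of some $1$-selection.
\end{itemize}
Since static equilibria exist, (S) implies (N).

\begin{proposition}\label{prop:ex}
If $\Int\ne\emptyset$, there is a $0$-selection. Condition {\rm(S)} holds in each of the following cases:
\begin{itemize}
\item[(a)] every static equilibrium is supported in $\Int$, as happens under \eqref{common};
\item[(b)] $\M(m)=\A+b(m)$ for a set $\A$ and a map $b$ that is $1$-Lipschitz for $d_2$;
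\item[(c)] {\rm(N)} holds and the static equilibrium is unique.
\end{itemize}
\end{proposition}

\begin{proof}
Any measure supported in $\Int$ defines a constant selection. This gives the first claim and (a). In case (b), given a static equilibrium $\bar m$, let $\Xi(m)$ be the translate of $\bar m$ by $b(m)-b(\bar m)$. In case (c), a $1$-selection has a fixed point in $\cP(B_{R_o})$ by the Schauder--Tychonoff theorem, and this point must be the static equilibrium.
\end{proof}

\begin{remark}
The model of the Introduction falls under (b), with $\A=\{f=0\}$. It has $\Int=\emptyset$ as soon as the range of $b$ has larger diameter than $\A$. The factor $G\geq1$ is restricted only by \eqref{F1}--\eqref{F3}, so it may describe attraction or repulsion of any strength.
\end{remark}

\section{Ergodic MFG}\label{sec:erg}
As in \cite{BK}, $(c,v,m)$ solves \eqref{erg} if $v$ is a Lipschitz viscosity solution of the first equation, $v$ is differentiable $m$-a.e., and the second equation holds in the sense of distributions.

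Fix a static equilibrium $m$ and define
\[
h_\sigma(x,z):=\min\Big\{\int_0^\sigma\Big[\tfrac12|\dot y|^2+\bar F(y,m)\Big]\dd t:\ y(0)=x,\ y(\sigma)=z\Big\},\qquad \rho:=\inf_{\sigma>0}h_\sigma .
\]
We use two classical facts about eikonal equations (see, e.g., \cite{BCD}). First, $\rho(x,z)$ is the infimum of $\int\sqrt{2\bar F(y,m)}\,|\dot y|\dd t$ over the curves from $x$ to $z$. Hence $\rho$ is a pseudo-distance and
\begin{equation}\label{rho}
\rho(x,z)\le|x-z|\max_{[x,z]}\sqrt{2\bar F(\cdot,m)}\le\sqrt{2M}\,|x-z|.
\end{equation}
Second, $\rho(\cdot,a)$ is a viscosity solution of $\frac12|\nabla v|^2=\bar F(x,m)$ in $\R^n\setminus\{a\}$.

For $\psi$ continuous on $\M(m)$ set
\[
S_m\psi(x):=\min_{a\in\M(m)}\big[\psi(a)+\rho(x,a)\big],\qquad v_m:=S_m0 .
\]
The operator $S_m$ is nonexpansive for the sup norm, and $S_mS_m=S_m$ by the triangle inequality. The function $v_m$ vanishes on $\M(m)$ and is the solution built in \cite[Section 3]{BK}.

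\begin{definition}
$\cE$ is the set of pairs $(v,m)$ such that $m$ is a static equilibrium, $v=S_mv$, $\min v=0$, and $v=0$ on $\Int$ (which may be empty).
\end{definition}

\begin{proposition}\label{prop:E}
If $(v,m)\in\cE$, then $(c_m,v,m)$ solves \eqref{erg}. If moreover $\M(m)$ is a single point or equals $\Int$, then $v=v_m$.
\end{proposition}

\begin{proof}
We have $|v(x)-v(z)|\le\rho(x,z)$, so $v$ is a Lipschitz subsolution by \eqref{rho}. By \eqref{quad} and \eqref{rho}, $|v(x)-v(a)|\le\kappa|x-a|^2$ for $a\in\M(m)$. Hence $\nabla v=0$ on $\supp m$, which gives the second equation.

The supersolution inequality is trivial on $\M(m)$. At $x\notin\M(m)$ choose $a\in\M(m)$ with $v(x)=v(a)+\rho(x,a)$. A test function touching $v$ from below at $x$ also touches $v(a)+\rho(\cdot,a)$ from below, and the inequality follows.

Finally, $v=S_mv$ attains its minimum on $\M(m)$. So in both special cases $v=0$ on $\M(m)$, and $v=v_m$.
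\end{proof}

The next lemma is an elementary case of the convergence to the Peierls barrier in weak KAM theory; compare \cite{Fa,NR}.

\begin{lemma}\label{peierls}
As $\sigma\to\infty$, $h_\sigma$ converges locally uniformly to
\[
h(x,z):=\min_{a\in\M(m)}[\rho(x,a)+\rho(a,z)].
\]
\end{lemma}

\begin{proof}
Take a finite $\eps$-net of $B_R$. For each pair $x',z'$ in the net, fix a path from $x'$ to $z'$ through a point of $\M(m)$ with action at most $h(x',z')+\eps$. Waiting at that point is free, and any point of $B_R$ can be joined to the net at unit speed with action at most $(\frac12+M)\eps$. Thus $h_\sigma\le h+C\eps$ on $B_R\times B_R$ for all large $\sigma$.

In particular, a minimizer for $h_\sigma(x,z)$ passes through a point $p$ with $\bar F(p,m)\le C(R)/\sigma$. By \eqref{F3} and continuity, $\dist(p,\M(m))\to0$ uniformly as $\sigma\to\infty$. We conclude because
\[
h_\sigma(x,z)\ge\rho(x,p)+\rho(p,z)\ge h(x,z)-2\sqrt{2M}\dist(p,\M(m)).\qedhere
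\]
\end{proof}

\section{Long-time asymptotics}\label{sec:long}
Let $T\ge1$ and let $m_o$ have compact support. After enlarging $R_o$ we may assume $\supp m_o\subseteq B_{R_o}$. By a \emph{solution} of \eqref{ev} we mean a pair $(u^T,m^T)$ with $m^T\in C([0,T];\cP_1(\R^n))$, $m^T(0)=m_o$ and
\begin{equation}\label{value}
u^T(x,t)=\min\Big\{\int_t^T\Big[\tfrac12|\dot y|^2+F(y,m^T(s))\Big]\dd s:\ y(t)=x\Big\},
\end{equation}
for which there is a random curve $X$, almost surely optimal for $u^T(X(0),0)$, such that $X(t)$ has law $m^T(t)$ for all $t$. If $m_o$ has a bounded density, solutions in the viscosity and distributional sense exist and have this form \cite{Cnotes,CCMW}; they are the solutions studied in \cite{BK}. We need neither a density nor uniqueness. Constants never depend on $T$ or on the solution.

Minimizers in \eqref{value} satisfy $\ddot y=DF(y,m^T)$ with a free end condition, so
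\begin{equation}\label{EL}
|\ddot y|\le M,\qquad \dot y(T)=0.
\end{equation}
In particular $X$ and $\dot X$ are bounded for each fixed $T$. Define
\[
w^T(x,t):=u^T(x,t)-\int_t^Tc_{m^T(s)}\dd s,\qquad \hat u^T(x,t):=u^T(x,t)-\min_{B_{R_o}}u^T(\cdot,t).
\]
Then $w^T\ge0$ is the value function for the cost $\bar F$, and from now on actions are computed with $\bar F$. Since $w^T=0$ on $\Int$, we have $\hat u^T=w^T$ whenever $\Int\neq\emptyset$. The mean running cost of the population is
\[
\ell(t):=\E\Big[\tfrac12|\dot X(t)|^2+\bar F(X(t),m^T(t))\Big].
\]
Dynamic programming and the Cauchy--Schwarz inequality give, for $t\le t'$,
\begin{equation}\label{basic}
\int_t^T\ell=\int w^T(\cdot,t)\dd m^T(t),\qquad d_2(m^T(t),m^T(t'))^2\le2(t'-t)\int_t^{t'}\ell .
\end{equation}

\subsection{Convergence of $m^T$}
We use the superposition principle in the following form \cite{Li} (see also \cite[Theorems 8.2.1 and 8.3.1]{AGS}). If $\mu$ is a $d_2$-Lipschitz curve of measures on a compact interval, there is a random $H^1$ curve $Z$ such that $Z(t)$ has law $\mu(t)$ for all $t$, and $(\E|\dot Z(t)|^2)^{1/2}$ is the metric derivative of $\mu$ for a.e.\ $t$.

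Apply this on $[t_0,T]$ to $\mu(t)=\Xi(m^T(t))$, where $\Xi$ is a $\lambda$-selection. By \eqref{basic} and the continuity of $t\mapsto\bar F(Z(t),m^T(t))$,
\begin{equation}\label{Z}
\tfrac12\E|\dot Z|^2\le\lambda^2\ell\ \text{ a.e.},\qquad\text{and almost surely }Z(t)\in\M(m^T(t))\text{ for all }t.
\end{equation}

\begin{lemma}\label{key}
Let $\Xi$ be a $\lambda$-selection with $\lambda\le1$, and let $0\le t_0<T$. There is a number $\Delta\ge0$ such that
\begin{gather}
\int_I\ell\le2\Delta+9\kappa R_o\sqrt{\Delta|I|}\qquad\text{for all measurable }I\subseteq[t_0,T],\label{key1}\\
(1-\lambda^2)\int_{t_0}^T\ell\le\Delta\le\int w^T(\cdot,t_0)\dd\big(m^T(t_0)-\Xi(m^T(t_0))\big).\label{key2}
\end{gather}
If $t_0=0$, then also $\Delta\le2R_o^2+M$.
\end{lemma}

\begin{proof}
Unmarked time integrals are over $[t_0,T]$. Take $Z$ as in \eqref{Z}, and let $Y$ solve pathwise the linear problem
\[
\ddot Y=\kappa^2(Y-Z),\qquad Y(t_0)=Z(t_0),\qquad\dot Y(T)=0 .
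\]
Since $|Z|\le R_o$, the maximum principle applied to $\nu\cdot Y$ for each unit vector $\nu$ gives $|Y|\le R_o$. Put $e:=Y-Z$. Integration by parts gives $\int\dot Y\cdot\dot e=-\kappa^2\int|e|^2$. Expanding $|\dot Z|^2=|\dot Y-\dot e|^2$ we find
\[
Q:=\tfrac12\int\big(|\dot Y|^2+\kappa^2|e|^2\big)=\tfrac12\int|\dot Z|^2-\tfrac12\int\big(|\dot e|^2+\kappa^2|e|^2\big).
\]
By \eqref{quad}, the action of $Y$ is at most $Q$. Define
\[
\mathcal D:=\big(\ell-\tfrac12\E|\dot Z|^2\big)+\tfrac12\E\big(|\dot e|^2+\kappa^2|e|^2\big),\qquad\Delta:=\int\mathcal D=\int\ell-\E Q .
\]
The first bracket in $\mathcal D$ is at least $(1-\lambda^2)\ell\ge0$, and $Q\ge w^T(Z(t_0),t_0)$. Together with \eqref{basic} this proves \eqref{key2}.

If $t_0=0$ and $x\in B_{R_o}$, go from $x$ to $Y(1)$ along a segment in unit time and then follow $Y$. This gives $w^T(x,0)\le2R_o^2+M+Q$. Take expectations and integrate with respect to $m_o$ to get $\Delta\le2R_o^2+M$.

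It remains to prove \eqref{key1}. From $\frac12|\dot Z|^2\le|\dot e|^2+|\dot Y|^2$ we get
\begin{equation}\label{split}
\ell\le2\mathcal D+\E|\dot Y|^2.
\end{equation}
Since $Y-Y(t_0)$ vanishes at $t_0$ and $\dot Y$ vanishes at $T$,
\[
\int|\dot Y|^4=-\int(Y-Y(t_0))\cdot\frac{\mathrm d}{\mathrm dt}\big(|\dot Y|^2\dot Y\big)\le6R_o\int|\dot Y|^2|\ddot Y| .
\]
Hence $\int|\dot Y|^4\le36R_o^2\int|\ddot Y|^2=36R_o^2\kappa^4\int|e|^2$, and so $\E\int|\dot Y|^4\le72R_o^2\kappa^2\Delta$. Now integrate \eqref{split} over $I$ and use the Cauchy--Schwarz inequality.
\end{proof}

Taking $t_0=0$, we see that under (N)
\begin{equation}\label{sqrt}
\int_I\ell\le C\big(1+\sqrt{|I|}\big)\qquad\text{for all measurable }I\subseteq[0,T].
\end{equation}
This replaces the assumption $\Int\ne\emptyset$, used in \cite{CCMW} to confine the optimal trajectories.

\begin{lemma}\label{confine}
Assume {\rm(N)}. For $R\ge R_o$ there are constants $\chi(R)\ge R$ and $L(R)$ such that every minimizer $y$ in \eqref{value} with $x\in B_R$ satisfies $|y|,|\dot y|\le\chi(R)$, and $w^T(\cdot,t)$ is $L(R)$-Lipschitz in $B_R$. In particular $\supp m^T(t)\subseteq B_{R_1}$ for all $t$, where $R_1:=\chi(R_o)$.
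\end{lemma}

\begin{proof}
Let $(t_1,t_2)$ be a maximal open interval on which $|y|>R$, and set $\sigma:=t_2-t_1$. Then $|y(t_1)|=R$, and either $|y(t_2)|=R$ or $t_2=T$.

Suppose $\sigma\ge2$, and take $Z$ as in \eqref{Z} with $t_0=0$. Compare $y$ on $[t_1,t_2]$ with the following path. It goes along a segment from $y(t_1)$ to $Z(t_1+1)$ and then follows $Z$. If $t_2<T$, it spends the last unit of time on the segment from $Z(t_2-1)$ to $y(t_2)$. Taking expectations and using \eqref{F3} and \eqref{sqrt}, we get
\[
\delta_o\sigma\le4R^2+2M+\int_{t_1}^{t_2}\ell\le C(R)+C\sqrt\sigma .
\]
So $\sigma\le C(R)$ in all cases. By \eqref{EL}, $|y|\le R+M\sigma^2$ on $[t_1,t_2]$ under either condition at $t_2$. The bound on $y$ and \eqref{EL} then give a bound on $\dot y$.

For the Lipschitz estimate, use $y(s)+(1-(s-t))_+(x'-x)$ as a competitor starting from $x'\in B_R$. Its action exceeds that of $y$ by at most $(\chi(R)+R+M)|x'-x|$.
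\end{proof}

\begin{lemma}\label{near}
Assume {\rm(N)}. For each $\eps>0$ there is $\eta>0$ with the following property. If $I\subseteq[0,T]$ is a unit interval and $\int_I\ell\le\eta$, then for all $t\in I$ the measure $m^T(t)$ is within $d_2$-distance $\eps$ of a static equilibrium.
\end{lemma}

\begin{proof}
Since $\Phi(m^T(\cdot))\le\ell$, we have $\Phi(m^T(t))\le\eta$ at some $t\in I$. By \eqref{basic}, $\Phi(m^T(t))\le\eta+C\sqrt\eta$ on all of $I$. The claim follows because $\Phi$ is continuous on the compact space $(\cP(B_{R_1}),d_2)$.
\end{proof}

\begin{proposition}\label{tail}
Assume {\rm(S)}. For all $\sigma,\eta>0$ there is $\tau$ such that $\int_I\ell\le\eta$ for every interval $I\subseteq[\tau,T]$ of length at most $\sigma$. Consequently, if $t_k\le T_k$ and $t_k\to\infty$, all limit points of $m^{T_k}(t_k)$ are static equilibria.
\end{proposition}

\begin{proof}
Fix $\eps>0$. By \eqref{sqrt}, for every integer $1\le\tau\le T$ there is an integer $0\le t_0<\tau$ with $\int_{t_0}^{t_0+1}\ell\le C(1+\sqrt\tau)/\tau$. If $\tau=\tau(\eps)$ is large, Lemma \ref{near} gives a static equilibrium $\bar m$ with $d_2(m^T(t_0),\bar m)\le\eps$.

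Let $\Xi$ be a $1$-selection fixing $\bar m$. Then $d_1(m^T(t_0),\Xi(m^T(t_0)))\le2\eps$. Apply Lemma \ref{key} with this $\Xi$ and $t_0$. By \eqref{key2} and Lemma \ref{confine}, $\Delta\le2L(R_1)\eps$. For small $\eps$, \eqref{key1} gives the first claim. The second follows from Lemma \ref{near}.
\end{proof}

\subsection{Convergence of $u^T$}
Pairs $(v,m)$ are said to converge when $v$ converges locally uniformly and $m$ converges for $d_1$.

\begin{lemma}\label{limit}
Assume {\rm(N)}. Consider solutions with horizons $T_k$ and mean running costs $\ell_k$, and times $t_k$ such that
\[
T_k-t_k\to\infty,\qquad\int_{t_k}^{t_k+\sigma}\ell_k\to0\quad\text{for each }\sigma>0 .
\]
Then $(\hat u^{T_k}(\cdot,t_k),m^{T_k}(t_k))$ is precompact, and its limit points belong to $\cE$.
\end{lemma}

\begin{proof}
Precompactness follows from Lemma \ref{confine}. Pass to a subsequence with limit $(v,\bar m)$. By Lemma \ref{near}, $\bar m$ is a static equilibrium. Let $h_\sigma,\rho,h$ be the functions of Section \ref{sec:erg} for $\bar m$.

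Fix $R\ge R_o$ and $\eps>0$, and put $\chi:=\chi(R)$. By Lemma \ref{peierls} there is $\sigma$ with $|h_\sigma-h|\le\eps$ on $B_\chi\times B_\chi$. Let $h^k(x,z)$ be the least action from $x$ to $z$ during $[t_k,t_k+\sigma]$ for the cost $\bar F(\cdot,m^{T_k}(t))$. By \eqref{basic}, $m^{T_k}(t)\to\bar m$ uniformly on this interval. So $h^k\to h_\sigma$ uniformly, by \eqref{F2}. Dynamic programming and Lemma \ref{confine} give
\[
\hat u^{T_k}(x,t_k)=\min_{z\in B_\chi}\big[h^k(x,z)+\varphi_k(z)\big]\qquad\text{for }x\in B_R,
\]
where $\varphi_k$ differs from $w^{T_k}(\cdot,t_k+\sigma)$ by a constant. Therefore, for large $k$, $\hat u^{T_k}(\cdot,t_k)$ is within $2\eps$ on $B_R$ of
\[
\psi_k:=\min_{z\in B_\chi}\big[h(\cdot,z)+\varphi_k(z)\big]=S_{\bar m}\Big(\min_{z\in B_\chi}\big[\rho(\cdot,z)+\varphi_k(z)\big]\Big).
\]
Now $S_{\bar m}\psi_k=\psi_k$, the operator $S_{\bar m}$ is nonexpansive, and $\M(\bar m)\subseteq B_R$. In the limit we get $|v-S_{\bar m}v|\le4\eps$ on $B_R$. Hence $v=S_{\bar m}v$, and then $\min v=\min_{B_{R_o}}v=0$. Finally $v=0$ on $\Int$, because the same is true of $\hat u^T$.
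\end{proof}

To state the main result, set
\[
\mathfrak d_R^T(t):=\inf_{(v,m)\in\cE}\Big\{\|\hat u^T(\cdot,t)-v\|_{L^\infty(B_R)}+d_1(m^T(t),m)\Big\}.
\]

\begin{theorem}\label{main}
Assume \eqref{F1}--\eqref{F3} and {\rm(N)}, and let $R\ge R_o$.
\begin{itemize}
\item[(i)] For each $\eps>0$ there is $N=N(\eps,R)$ such that, for every $T$ and every solution of \eqref{ev}, the set $\{t\in[0,T]:\mathfrak d^T_R(t)>\eps\}$ is covered by $N$ intervals of length one.
\item[(ii)] If {\rm(S)} holds, $t_k\to\infty$ and $T_k-t_k\to\infty$, then $(\hat u^{T_k}(\cdot,t_k),m^{T_k}(t_k))$ is precompact for any choice of solutions. Each limit point $(v,\bar m)$ belongs to $\cE$, so $(c_{\bar m},v,\bar m)$ solves \eqref{erg}. In particular, the set in {\rm(i)} does not meet $[\tau,T-\tau]$, for some $\tau=\tau(\eps,R)$.
\item[(iii)] For $x\in B_R$ and $0\le t\le T$,
\[
0\le u^T(x,t)-\int_t^Tc_{m^T(s)}\dd s\le C(R)\big(1+\sqrt{T-t}\big).
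\]
If there is a $\lambda$-selection with $\lambda<1$, the upper bound can be replaced by $C(R)/(1-\lambda^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) There is an integer $k$ such that, for all solutions, $t+k\le T$ and $\int_t^{t+k}\ell\le1/k$ imply $\mathfrak d_R^T(t)\le\eps$. Otherwise we could pick a counterexample for each $k$ and contradict Lemma \ref{limit}.

Suppose that $\mathfrak d^T_R>\eps$ at times $t_1,\dots,t_j\in[0,T-k]$ with mutual distances at least $k$. Applying \eqref{sqrt} to the union of the intervals $[t_i,t_i+k]$ gives $j/k\le C(1+\sqrt{jk})$, which bounds $j$ in terms of $k$. For a maximal such family, the intervals $[t_i-k,t_i+k]$ and $[T-k,T]$ cover all the exceptional times.

(ii) By Proposition \ref{tail} the hypotheses of Lemma \ref{limit} hold. Apply that lemma and Proposition \ref{prop:E}. The last claim follows by contradiction.

(iii) By Lemma \ref{confine} and \eqref{basic}, $0\le w^T(x,t)\le C(R)+\int_t^T\ell$. Now use \eqref{sqrt}, or \eqref{key2} with $t_0=0$ and $\Delta\le2R_o^2+M$.
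\end{proof}

\begin{corollary}\label{cor:BK}
Assume $\M(m)=\Int$ for every static equilibrium $m$, which is weaker than \eqref{common}. If $t_k\to\infty$, $T_k-t_k\to\infty$ and $m^{T_k}(t_k)\to\bar m$, then $\bar m$ is a static equilibrium and
\[
u^{T_k}(\cdot,t_k)-\int_{t_k}^{T_k}c_{m^{T_k}(t)}\dd t\longrightarrow v_{\bar m}\qquad\text{locally uniformly in }\R^n .
\]
In particular, if $c_m\equiv c_*$ and $s\in(0,1)$, every diverging sequence of horizons has a subsequence along which $m^T(sT)\to\bar m(s)$ and \eqref{question} holds with $v(\cdot,s)=v_{\bar m(s)}$.
\end{corollary}

\begin{proof}
Condition (S) holds by Proposition \ref{prop:ex}, and $\hat u^T=w^T$ because $\Int\ne\emptyset$. By Theorem \ref{main}(ii) and Proposition \ref{prop:E}, the only limit point of $w^{T_k}(\cdot,t_k)$ is $v_{\bar m}$.
\end{proof}

\begin{remark}
Suppose $\M(m)=\{b(m)\}$, where $b$ is $1$-Lipschitz for $d_2$ and $x\mapsto b(\delta_x)$ has a unique fixed point $x_*$. Then (S) holds and $\cE=\{(v_{\delta_{x_*}},\delta_{x_*})\}$. So the whole family $(\hat u^T(\cdot,sT),m^T(sT))$ converges, locally uniformly in $s\in(0,1)$. The theorem of \cite[Section 4.3]{BK} corresponds to a constant $b$.
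\end{remark}

\subsection{Stronger convergence under a {\L}ojasiewicz inequality}
We now assume that, for some $\alpha\in(0,1]$,
\begin{equation}\label{model}
\bar F(x,m)=f(x)G(x,m),\quad\alpha\le G\le\alpha^{-1},\quad|G(x,m)-G(x,m')|\le Cd_1(m,m'),
\end{equation}
where $f\ge0$ is $C^2$ and has zero set $\A$. We also assume that, for some $p\ge2$ and $c,f_o>0$,
\begin{equation}\label{loj}
|\nabla f|\ge c\,f^{1-1/p}\qquad\text{on }\{f<f_o\}.
\end{equation}
By \eqref{F3} and the gradient inequality of {\L}ojasiewicz, this holds whenever $f$ is real analytic near $\A$. The proof below adapts his finite length argument for gradient flows \cite{Lo}. Set
\[
r(t):=e^{-\gamma t}\ \text{ if }p=2,\qquad r(t):=(1+t)^{-2/(p-2)}\ \text{ if }p>2 .
\]

\begin{theorem}\label{thm:loj}
Assume \eqref{model} and \eqref{loj}, and let $R\ge R_o$. There are $C,\gamma>0$ such that for every solution there is a measure $\bar m^T$ supported in $\A$ with
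\[
d_1(m^T(t),\bar m^T)\le Cr(t),\qquad\|w^T(\cdot,t)-v_{\bar m^T}\|_{L^\infty(B_R)}\le C\big(r(t)+r(T-t)\big)
\]
for all $t\in[0,T]$. Hence every diverging sequence of horizons has a subsequence along which $m^T(sT)\to\bar m$ and $w^T(x,sT)\to v_{\bar m}(x)$ locally uniformly in $(x,s)\in\R^n\times(0,1)$, with $\bar m$ independent of $s$.
\end{theorem}

\begin{proof}
Consider the free endpoint problem on $[0,\sigma]$ with cost $\bar F(\cdot,\mu(t))$, where $\mu$ is any continuous curve of measures. We first show that a minimizer $y$ starting in $B_R$ satisfies
\begin{equation}\label{length}
\int_t^\sigma|\dot y|\le Cr(t),\qquad\dist(y(\sigma),\A)\le Cr(\sigma).
\end{equation}
Let $g(t)$ be the action of $y$ on $[t,\sigma]$. Comparison with a straight path to $\A$ gives $g\le C$.

Let $0<f(x)<f_o$. By \eqref{loj}, $f^{1/p}$ decreases at rate at least $c/p$ along the unit speed curve of steepest descent from $x$. This curve therefore reaches $\A$ after a length at most $Cf(x)^{1/p}$. Running along it at speed $\sqrt{f(x)}$, until it ends or the time is over, costs at most $Cf(x)^{(p+2)/(2p)}$. By optimality,
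\[
g(t)\le Cf(y(t))^{(p+2)/(2p)} .
\]
This is trivially true also when $f(y(t))=0$ or $f(y(t))\ge f_o$. Since $-g'=\frac12|\dot y|^2+\bar F$, we obtain
\[
-g'\ge C^{-1}g^{2p/(p+2)},\qquad -g'\ge|\dot y|\sqrt{2\bar F}\ge C^{-1}|\dot y|\,g^{p/(p+2)} .
\]
The first inequality gives $g(t)\le Cr(t)^{(p+2)/2}$, for small $\gamma$ if $p=2$. The second gives $\int_t^\sigma|\dot y|\le Cg(t)^{2/(p+2)}$, because $y$ is at rest once $g$ vanishes. This proves the first estimate in \eqref{length}.

In particular $y$ is bounded, so $\dist(y,\A)\le Cf(y)^{1/p}$ along $y$, and we may assume $\sigma\ge1$. At some $t\in[\sigma/2,\sigma]$ we have $f(y(t))\le Cg(\sigma/2)/\sigma\le Cr(\sigma/2)^p$. Hence $\dist(y(\sigma),\A)\le Cr(\sigma/2)$, and \eqref{length} follows after halving $\gamma$.

Let $\bar m^T$ be the law of a measurable nearest point projection of $X(T)$ on $\A$. The estimate on $m^T$ follows from \eqref{length} with $\mu=m^T$. Consequently, at all times after $t$, the ratio of $G(x,m^T(\cdot))$ to $G(x,\bar m^T)$ and its inverse are at most $1+Cr(t)$.

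Let $\tilde w(x)$ be the value of the problem with $\mu\equiv\bar m^T$ and $\sigma=T-t$. The ratio bound gives $|w^T(\cdot,t)-\tilde w|\le Cr(t)$ on $B_R$. Following a nearly optimal path to $\A$ shows that $\tilde w\le v_{\bar m^T}$. Conversely, $v_{\bar m^T}\le\tilde w+Cr(T-t)$ on $B_R$, by \eqref{rho} and \eqref{length}. This proves the estimate on $w^T$.

For the last claim take a subsequence with $\bar m^T\to\bar m$. The same ratio argument shows that $v_{\bar m^T}\to v_{\bar m}$ locally uniformly.
\end{proof}

\section{Two counterexamples}\label{sec:ex}

\subsection{Optimality of the Lipschitz constant}
The first example is a truncated version of the familiar oscillating linear-quadratic game.

\begin{proposition}
Let $n=1$ and $\lambda>1$. There is a cost satisfying \eqref{F1}--\eqref{F3}, with a $\lambda$-selection fixing all static equilibria, for which the following holds. For $m_o$ uniform on $[0,2]$ there are solutions with arbitrarily large $T$ such that $m^T(t)$ is at $d_1$-distance at least $1/4$ from every static equilibrium on a set of times of measure at least $T/3$.
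\end{proposition}

\begin{proof}
Let $\phi$ be smooth, even, nondecreasing on $[0,\infty)$, eventually constant, and equal to $z^2/2$ for $|z|\le3\lambda$. Let $\Pi$ be the projection on $[-1,1]$, and set
\[
F(x,m):=\phi(x-b(m)),\qquad b(m):=\lambda\,\Pi\Big(\int y\dd m(y)\Big).
\]
Then $\Xi(m)=\delta_{b(m)}$ is a $\lambda$-selection, and the static equilibria are its fixed points $\delta_0$ and $\delta_{\pm\lambda}$.

Put $\omega:=\sqrt{\lambda-1}$, let $T$ be a multiple of $2\pi/\omega$, and let $X(0)$ have law $m_o$. Define
\[
X(t):=\cos\omega t+(X(0)-1)\frac{\cosh(T-t)}{\cosh T},
\]
and let $m^T(t)$ be its law. Then $b(m^T(t))=\lambda\cos\omega t$, $\ddot X=X-\lambda\cos\omega t$, $\dot X(T)=0$ and $|X|\le2$. So $X$ minimizes the convex functional $\frac12\int_0^T(\dot y^2+(y-\lambda\cos\omega t)^2)\dd t$ for its initial point. This functional equals the true action on paths in $[-2\lambda,2\lambda]$, and projecting a path on that interval does not increase its true action. Hence $X$ defines a solution.

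The mean of $m^T(t)$ is $\cos\omega t$. The claimed bound therefore holds whenever $\frac14\le|\cos\omega t|\le\frac34$, which is more than one third of the time.
\end{proof}

\subsection{Failure of uniform convergence for a smooth cost}
Spiral valleys are the classical way to build smooth gradient flows with non-convergent orbits; see, e.g., \cite{PdM}. Here we also need the whole population to stay together in the valley, for every large horizon.

\begin{theorem}\label{thm:spiral}
Let $n=2$. There are nonnegative $C^\infty$ functions $f,k$, bounded together with all their derivatives, such that $\{f=0\}=B_1$, $f=1$ outside $B_3$, and the cost
\[
F(x,m)=f(x)\Big(1+\int k(x,y)\dd m(y)\Big)
\]
has the following property. There are a measure $m_o$ with bounded, compactly supported density and a point $x_o$ such that, for every sequence $T_j\to\infty$ and any solutions, neither $m^{T_j}(sT_j)$ nor $u^{T_j}(x_o,sT_j)$ converges, for almost every $s\in(0,1)$.
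\end{theorem}

This cost belongs to the model class of \cite{BK}, with $\A=B_1$ and $c_*=0$.

\begin{proof}
\emph{Step 1: construction.} Identify $\R^2$ with $\mathbb C$. For $\theta\ge1$ set
\[
U(\theta):=\tfrac12e^{-2\sqrt\theta},\quad V(\theta):=\int_\theta^\infty\!\sqrt{2U}=2(\sqrt\theta+1)e^{-\sqrt\theta},\quad W(\theta):=e^{-\theta^{1/3}} .
\]
The function $U$ is convex and decreasing, $|U'|\le U$, and $|V'|\le V/2$. The map
\[
P(\theta,\eta):=\big(1+(\theta+\eta)^{-3}\big)e^{i\theta},\qquad\theta+\eta\ge1,
\]
is a covering of the annulus $1<|x|\le2$. Define
\[
f(P(\theta,\eta)):=U(\theta+\eta)+W(\theta+\eta)(1-\cos\eta).
\]
This is well defined, being invariant under $(\theta,\eta)\mapsto(\theta+2\pi,\eta-2\pi)$. All derivatives of $f$ tend to $0$ as $|x|\to1$. Extend $f$ by $0$ on $B_1$, and extend it smoothly and positively to $|x|>2$, with $f=1$ outside $B_3$. Let $k(x,y):=\beta(x)(1+\sin y_1)$, where $\beta\ge0$ is smooth, vanishes on $B_3$, and equals $1$ outside $B_4$.

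Let $J(\theta,\sigma)$ be the minimum of the one-dimensional action $\int_0^\sigma[\frac12\dot\vartheta^2+U(\vartheta)]\dd t$ over paths $\vartheta\ge1$ with $\vartheta(0)=\theta$. The minimizer is unique and nondecreasing. Testing with the solution of $\dot\vartheta=\sqrt{2U(\vartheta)}$ gives $J(\theta,\sigma)\le V(\theta)$. Let $w_f(x,\sigma)$ be the value of the planar free endpoint problem with cost $f$ and horizon $\sigma$.

Fix a large $\theta_*$ and let $\Omega:=\{\theta\ge\theta_*/2,\ |\eta|\le2\}$. For points and curves $y=P(\theta,\eta)$ with $(\theta,\eta)\in\Omega$ we claim that
\begin{gather}
f(y)\ge(1-\theta^{-3})U(\theta),\qquad|\dot\theta|\le|\dot y|,\qquad|\dot\eta|\le\theta^4|\dot y|,\label{V1}\\
w_f(y,\sigma)\le\theta^{-3}\sqrt{2f(y)}+(1+3\theta^{-3})J(\theta,\sigma).\label{V2}
\end{gather}
Indeed, $1-\cos\eta\ge\eta^2/4$ and $W(\theta+\eta)\ge W(\theta)/2$ in $\Omega$. With $U$ and $W$ evaluated at $\theta$, convexity gives
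\[
f(y)\ge U-U|\eta|+W\eta^2/8\ge U(1-2U/W).
\]
This proves the first inequality in \eqref{V1}. The other two follow from the formula for $P$.

For \eqref{V2}, first move radially to $P(\theta,0)$ at speed $2\sqrt{f(y)}$. The segment has length at most $\theta^{-3}/2$, and $f\le2f(y)$ on it, so this costs at most $\theta^{-3}\sqrt{f(y)}$. Then follow $P(\vartheta,0)$, with $\vartheta$ optimal for $J(\theta,\sigma)$, and note that $|\partial_\theta P(\vartheta,0)|^2\le1+3\theta^{-3}$. Stopping at time $\sigma$ only lowers the cost.

At $P(\theta_*,0)$ we have $\sqrt{2f}\le V(\theta_*)/2$. Let $m_o$ be uniform on a closed disc around this point, so small that $|\theta-\theta_*|\le1$, $|\eta|<1$ and $\sqrt{2f}\le2V(\theta)$ on it.

\smallskip
\emph{Step 2: the agents stay in the valley.} Let $y$ be optimal for $w_f(x,T)$, with $x\in\supp m_o$, and let $(\theta,\eta)$ be its lift. Set $g(t):=w_f(y(t),T-t)$ and $q:=g/V(\theta)$. Then $-g'=\frac12|\dot y|^2+f\ge\sqrt{2f}\,|\dot y|$. As long as the lift is in $\Omega$, \eqref{V1} and \eqref{V2} give
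\[
q\le2+\frac{\sqrt{2f}}{V(\theta)},\qquad q'\le-\Big(\frac{\sqrt{2f}}{V(\theta)}-\frac q2\Big)|\dot y| .
\]
Thus $q(0)\le4$, and $q'\le0$ whenever $q\ge4$. So $0\le q\le4$.

Where $1\le|\eta|\le2$ we have $f\ge W(\theta)/8$. There $\sqrt{2f}/V(\theta)\ge2+5\theta^4$, and hence $q'\le-5|\dot\eta|$. Therefore $|\eta|$ cannot go from $1$ to $2$. Next, for $t<t'$,
\[
4V(\theta(t))\ge g(t)\ge\int_t^{t'}\sqrt{2f}\,|\dot\theta|\ge\tfrac12\big(V(\theta(t'))-V(\theta(t))\big).
\]
So $V(\theta(t'))\le9V(\theta(t))$. Since $\theta_*$ is large, we have shown that
\begin{equation}\label{trap}
g\le4V(\theta),\qquad\theta(t')\ge\tfrac34\theta(t)\quad\text{for }t<t' .
\end{equation}
In particular $\theta>\theta_*/2$. Also $\theta$ stays finite, since $|\dot\theta|\le|\dot y|$. So the lift remains in $\Omega$ on $[0,T]$.

Now $F\ge f$, with equality on $B_3$. It follows that from $\supp m_o$ the minimizers in \eqref{value} are exactly those for $w_f$, whatever $m^T$ is.

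\smallskip
\emph{Step 3: decay.} Let $T$ be large and $\Lambda:=\log T$. While $g\ge1/T$, \eqref{trap} gives $\sqrt\theta\le2\Lambda$. Then $g\le C\Lambda\sqrt f$ by \eqref{V1}, and so $-g'\ge g^2/(C\Lambda^2)$. Moreover, $\frac12|\dot y|^2-f(y)$ is constant and $\dot y(T)=0$, so $f(y(t))$ is smallest at $t=T$. Hence
\begin{equation}\label{decay}
g(t)\le C\Lambda^2/t,\qquad U(\theta(T))\le2f(y(T))\le4g(T/2)/T\le C\Lambda^2/T^2 .
\end{equation}
Define $\theta_0$ by $V(\theta_0)=\Lambda^5/T$, so that $\sqrt{\theta_0}/\Lambda\to1$. If $\theta\le\theta_0+1$ on $[0,t]$, then $f\ge\Lambda^8/(CT^2)$ there, and
\[
\frac{t\Lambda^8}{2CT^2}\le g(t/2)\le\frac{C\Lambda^2}{t}.
\]
So $\theta$ reaches $\theta_0+1$ before the time $\tau:=CT/\Lambda^3$.

Let $\Theta=\Theta_T$ be the minimizer for $J(\theta_*,T)$. Its remaining action is at most $V(\Theta)$, so the same argument applies to it. Thus $\Theta$ reaches $\theta_0+1$ before $\tau$. Since $U(\Theta)$ is nonincreasing, we also get
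\begin{equation}\label{decay2}
\tfrac12\dot\Theta(t)^2\le U(\Theta(t))\le C\Lambda^2/t^2 .
\end{equation}

\smallskip
\emph{Step 4: all agents follow $\Theta$.} Consider an interval in $[0,\tau]$ during which $\theta$ goes from $\theta_0$ to $\theta_0+1$ and stays between these values. On it $\int\sqrt{2f}\,|\dot\theta|\le4V(\theta_0)$, by \eqref{trap}. So there is $t_0\le\tau$ with
\[
\theta(t_0)\in[\theta_0,\theta_0+1],\qquad\sqrt{2f(y(t_0))}\le4V(\theta_0).
\]
Choose $t_1\le\tau$ with $\Theta(t_1)=\theta(t_0)$. The action of $\Theta$ on $[t_1,T]$ is $J_1:=J(\theta(t_0),T-t_1)\le V(\theta_0)$. By the choice of $\theta_0$ and $\tau$, and by \eqref{decay} and \eqref{decay2},
\[
\theta_0^{-3}V(\theta_0)+\tau U(\theta(T))+\tau U(\Theta(T))\le\frac C{\Lambda T}.
\]
Truncating $\Theta$, or extending it by a constant, gives $J(\theta(t_0),T-t_0)\le J_1+\tau U(\Theta(T))$. Then \eqref{V2} yields $g(t_0)\le J_1+C/(\Lambda T)$.

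Set $\vartheta(t):=\theta(\min\{t-t_1+t_0,T\})$ for $t\in[t_1,T]$. By \eqref{V1} and \eqref{trap}, its one-dimensional action is at most
\[
(1+C\theta_0^{-3})g(t_0)+\tau U(\theta(T))\le J_1+\frac C{\Lambda T}.
\]
Since $U$ is convex, $\Theta$ is optimal and $\vartheta(t_1)=\Theta(t_1)$, this action is at least $J_1+\frac12\int_{t_1}^T|\dot\vartheta-\dot\Theta|^2$. By the Cauchy--Schwarz inequality, $|\vartheta-\Theta|\le C/\sqrt\Lambda$ on $[t_1,T]$.

Fix $s\in(0,1)$. For large $T$ we have $\theta(sT)=\vartheta(sT+t_1-t_0)$. By \eqref{decay2}, a time shift of at most $\tau$ changes $\Theta(sT)$ by at most $C/(s\Lambda^2)$. Also $|y(sT)|\to1$, by \eqref{trap}. All these estimates are uniform in $y$, so
\begin{equation}\label{cluster}
d_1\big(m^T(sT),\delta_{\exp(i\varphi_T(s))}\big)\to0,\qquad\text{where }\varphi_T(s):=\Theta_T(sT).
\end{equation}

\smallskip
\emph{Step 5: the angle is equidistributed.} Put $a_T:=|U'(\Theta(T))|$. From $\ddot\Theta=U'(\Theta)$ and $\dot\Theta(T)=0$ we see that $\varphi_T$ is concave and $\varphi_T'(s)\ge a_TT^2(1-s)$.

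Fix $K>0$. Since $\Theta(T)\to\infty$, for large $T$ we have $|U'|\le2a_T$ on $[\Theta(T)-K,\Theta(T)]$. The path $\Theta$ crosses this interval in time at most $T$ and ends at rest, so $K\le a_TT^2$. Thus $\varphi_T'\to\infty$ locally uniformly in $[0,1)$.

As $\varphi_T'$ is monotone, an integration by parts (van der Corput's lemma) gives $\int_Ie^{il\varphi_T}\dd s\to0$ for every integer $l\ne0$ and every compact interval $I\subset[0,1)$. Therefore, for every continuous $2\pi$-periodic function $\psi$, the functions $\psi(\varphi_T)$ converge weakly-$*$ in $L^\infty(0,1)$ to the mean $\langle\psi\rangle$.

Suppose $\psi$ is real and $\psi(\varphi_{T_j})$ converges pointwise on a set of positive measure. By dominated convergence, a.e.\ on that set the limit equals $\langle\psi\rangle$ and its square equals $\langle\psi^2\rangle$. This forces $\psi$ to be constant. Taking $\psi=\cos$ and using \eqref{cluster}, we obtain the claim about $m^T$.

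Finally let $|x_o|=5$ and $\psi(\varphi):=v_m(x_o)$ with $m=\delta_{\exp(i\varphi)}$. This is the distance from $x_o$ to $B_1$ for the length element $\sqrt{2f(1+z\beta)}$, where $z=1+\sin(\cos\varphi)$. It is continuous in $z$. It is also strictly increasing in $z$, because every path must cross the annulus $4\le|x|\le5$, where $f=\beta=1$. So $\psi$ is continuous and not constant. By \eqref{cluster} and Corollary \ref{cor:BK}, applied along subsequences, $u^T(x_o,sT)-\psi(\varphi_T(s))\to0$. The claim about $u^T$ follows.
\end{proof}

\begin{remark}
We leave two questions open: whether (S) can be weakened to (N) in Theorem \ref{main}(ii), and whether the term $\sqrt{T-t}$ in Theorem \ref{main}(iii) is needed when $\lambda=1$.
\end{remark}

\end{document}
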